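\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Af}{\A_f}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ua}{\U^{a}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eh}{\widehat{\E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Phih}{\hat{\Phi}}
\newcommand{\psih}{\hat{\psi}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\eps}{\varepsilon}

\title[Poincar\'e Functions and Wild Laminations]{A note on \\
  Poincar\'e functions and wild laminations \\ of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Kahn, Lyubich and Rempe proved that the Lyubich--Minsky lamination of a
 quadratic polynomial can fail to be locally compact. We give a short proof
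 of their theorem that uses only the Poincar\'e function of a repelling fixed
 point and classical function theory.

 The argument involves neither hyperbolic leaves nor renormalization, and it
 applies to a generic parameter in the boundary of the Mandelbrot set.
\end{abstract}

\maketitle

\section{Introduction}

In their search for a counterpart to the hyperbolic $3$-orbifold of a Kleinian
group, Lyubich and Minsky \cite{LM} attached to each rational function $f$ a
space $\Af$, its \emph{affine orbifold lamination}. (We recall the definition
in Section~\ref{sec:prelim}.) They asked whether $\Af$ must be locally compact
\cite[\S 10, Question 9]{LM}, a property that is used to construct measures on
$\Af$ in \cite{KL}. Kahn, Lyubich and Rempe \cite{KLR} found that the answer
is negative.

\begin{thm}[Wild laminations exist {\cite{KLR}}] \label{thm:main}
 For some quadratic polynomial $f$, the lamination $\Af$ fails to be locally
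 compact.
\end{thm}

Their proof, the only one known to us, begins with a polynomial whose
postcritical set contains its Julia set. A category argument yields hyperbolic
leaves over the basin of infinity. Tuning (an idea of Rivera-Letelier) and the
Gross star theorem then give a second polynomial, with a hyperbolic leaf that
meets the Julia set. Copies of this leaf are spread around by means of the
shrinking lemma and a theorem of P\'erez-Marco, and a description of the
laminar topology from \cite{LM} finishes the proof.

We give a direct proof that needs none of these steps, and accordingly says
nothing about hyperbolic leaves. Consider
\[ f_\lambda(z) := \lambda z + z^2, \qquad |\lambda|>1, \]
with critical point $c_\lambda := -\lambda/2$. Let $\Phi_\lambda$ be the
Poincar\'e function of the repelling fixed point $0$, and set
\[ \Phih_\lambda(z) := \bigl(\Phi_\lambda(z),\,\Phi_\lambda(z/\lambda),\,
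     \Phi_\lambda(z/\lambda^2),\,\dots\bigr). \]
Let $\X_\lambda$ be the closure of the set of affine reparametrizations of
$\Phih_\lambda$, taken among all sequences $\psih=(\psi_0,\psi_{-1},\dots)$ of
nonconstant entire functions. Each element of $\X_\lambda$ represents a point
of $\A_{f_\lambda}$. Writing $S_a(z):=a+z^2$, we call $\lambda$
\emph{foldable} if
\[ \psih\in\X_\lambda \ \text{ and }\ \psi_0(a)=0
   \quad\Longrightarrow\quad \psih\circ S_a\in\X_\lambda. \]

Let $\Lambda$ be the set of parameters for which $f_\lambda^{\ell}(c_\lambda)=0$
for some $\ell$, and let $B$ be its closure in $\{|\lambda|>1\}$. Note that
$4\in\Lambda$, since $f_4$ maps $-2\mapsto-4\mapsto 0$. Theorem~\ref{thm:main}
follows at once from the next two statements.

\begin{thm}[Foldable parameters] \label{thm:foldable}
 The foldable parameters contain a dense $G_\delta$ subset of $B$. In
 particular, they exist.
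\end{thm}

\begin{thm}[Folding and local compactness] \label{thm:folding}
 If $\lambda$ is foldable, then $\A_{f_\lambda}$ is not locally compact.
\end{thm}

The set $B$ is the bifurcation locus of our family. Hence the conclusion of
Theorem~\ref{thm:main} holds for $z^2+c$ whenever $c$ is a generic point of
the boundary of the Mandelbrot set; see the remark at the end of
Section~\ref{sec:foldable}.

\medskip

\noindent\textsc{Sources of the ideas. }
The plan of accumulating branching by a category argument, and then finding a
divergent sequence in each neighborhood of a point, comes from \cite{KLR}. A
single fold, with $a=0$, already appears in the orbifold leaves of
postcritically finite maps \cite[\S 5]{LM}. The rescaling of parameters in
Lemma~\ref{lem:perturb} is the one behind Tan Lei's similarity theorem
\cite{Tan}, in the form given to it by Kawahira \cite{Ka1,Ka2} using Poincar\'e
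functions and Hurwitz's theorem. Our category argument is the usual proof that
semicontinuous set-valued maps are generically continuous, due to Kuratowski
and Fort; see \cite{Fort}. Lemma~\ref{lem:iterated} is modelled on the square
root construction of Carath\'eodory and Koebe; compare \cite{FHW}.

\section{Preliminaries} \label{sec:prelim}

\subsection*{Notation}
We write $D_r:=\{|z|<r\}$, and $\Aff$ for the group of maps $z\mapsto sz+t$
with $s\neq 0$. Let $\E$ be the space of nonconstant entire functions, with the
topology of locally uniform convergence. Let $\Eh$ be the space of sequences
$\psih=(\psi_0,\psi_{-1},\dots)$ in $\E$, with the product topology. It is
metrizable and has a countable base. For $g\in\E$, the composition
$\psih\circ g$ is taken entry by entry; it is jointly continuous in $\psih$
and $g$.

\subsection*{Poincar\'e functions}
By K{\oe}nigs' theorem \cite[\S 8]{Milnor}, for $|\lambda|>1$ there is a unique
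entire function $\Phi_\lambda$ with
\begin{equation} \label{eq:poincare}
 \Phi_\lambda(\lambda z)=f_\lambda(\Phi_\lambda(z)), \qquad
 \Phi_\lambda(0)=0, \qquad \Phi_\lambda'(0)=1,
\end{equation}
and $\Phi_\lambda(z)$ is holomorphic in $(\lambda,z)$. Thus
$\Phih_\lambda\in\Eh$ depends continuously on $\lambda$. The set $\X_\lambda$
is the closure in $\Eh$ of $\{\Phih_\lambda\circ A: A\in\Aff\}$, and is
invariant under precomposition by $\Aff$.

\begin{lem}[Values of the Poincar\'e function] \label{lem:values}
 The function $\Phi_\lambda$ has infinitely many zeros. If $\lambda\in\Lambda$,
 then there is $w$ with $\Phi_\lambda(w)=c_\lambda$ and
 $\Phi_\lambda'(w)\neq 0$.
\end{lem}
\begin{proof}
 If $\Phi_\lambda$ omits a value $y\in\C$, then by \eqref{eq:poincare} it omits
 every preimage of $y$ under $f_\lambda$. So $y$ is a fixed point, by Picard's
 theorem. As $f_\lambda(-\lambda)=0$, it follows that
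 $\Phi_\lambda(x)=-\lambda$ for some $x\neq 0$. The points $\lambda^n x$,
 $n\geq 1$, are zeros.

 If $\lambda\in\Lambda$, then $c_\lambda$ is not periodic, so
 $c_\lambda=\Phi_\lambda(w)$ for some $w$. We have
 $\Phi_\lambda(z)=f_\lambda^n(\Phi_\lambda(\lambda^{-n}z))$, and
 $\Phi_\lambda'(\lambda^{-n}w)\neq 0$ for large $n$. Hence $\Phi_\lambda'(w)=0$
 would make $c_\lambda$ a critical value of $f_\lambda^n$, and therefore
 periodic.
\end{proof}

\subsection*{The lamination}
We follow \cite[\S 7]{LM} and \cite[\S 2]{KLR}. Let $\U\supset\E$ be the space
of nonconstant meromorphic functions on $\C$, with locally uniform convergence
in the spherical metric. Let $\Ua$ be its quotient under the identifications
$\psi(z)\sim\psi(tz)$, $t\neq 0$, and denote the class of $\psi$ by $[\psi]$.
A rational function $f$ acts on $\Ua$ by postcomposition. The inverse limit of
this action is a closed subspace of $\Ua\times\Ua\times\cdots$.

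A backward orbit $(z_0,z_{-1},\dots)$ of $f$ is \emph{regular} if the pullback
of some neighborhood of $z_0$ along it is eventually univalent. The path
components of the set of regular orbits are Riemann surfaces, called
\emph{leaves}. A conformal isomorphism from $\C$ onto a leaf has the form
$z\mapsto(\psi_0(z),\psi_{-1}(z),\dots)$ with $\psi_{-n}\in\U$, and so
determines a point $[\psih]:=([\psi_0],[\psi_{-1}],\dots)$ of the inverse
limit. By definition, $\Af$ is the closure of the set of all these points.

We need just one standard example \cite[\S 4]{LM}: for $f=f_\lambda$, the map
$\Phih_\lambda$ is a conformal isomorphism from $\C$ onto the leaf through
$(0,0,\dots)$. The same is then true of $\Phih_\lambda\circ A$ for each
$A\in\Aff$. Passing to the closure, we obtain a continuous map
\begin{equation} \label{eq:projection}
 \X_\lambda\to\A_{f_\lambda}, \qquad \psih\mapsto[\psih].
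\end{equation}

\subsection*{Two classical theorems}
Let $g$ be holomorphic on $D_r$, with $g(0)=0$ and $g'(0)=1$. \emph{Koebe's
one-quarter theorem} says that $g(D_r)\supset D_{r/4}$ if $g$ is univalent.
\emph{Landau's theorem} says that, for any $\alpha\neq\beta$ in $\C$, there is
$R=R(\alpha,\beta)$ such that $g$ takes one of the values $\alpha,\beta$
whenever $r\geq R$. For both, see \cite{Ahlfors}.

\section{Existence of Foldable Parameters} \label{sec:foldable}

We first show that one fold can be produced by a small change of parameter
within $\Lambda$.

\begin{lem}[Folding by perturbation] \label{lem:perturb}
 Let $\lambda\in\Lambda$ and $\Phi_\lambda(a)=0$. Then there are
 $\mu_k\in\Lambda$ and $A_k\in\Aff$ such that $\mu_k\to\lambda$ and
 $\Phih_{\mu_k}\circ A_k\to\Phih_\lambda\circ S_a$.
\end{lem}
\begin{proof}
 Fix $\ell$ with $f_\lambda^\ell(c_\lambda)=0$. By Lemma~\ref{lem:values} and
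 the implicit function theorem, there is a holomorphic function $w(\mu)$,
 defined near $\lambda$, with $\Phi_\mu(w(\mu))=c_\mu$ and
 $\Phi_\mu'(w(\mu))\neq 0$. Using the branch of $\Phi_\mu^{-1}$ that fixes $0$,
 define a holomorphic function near $(\lambda,0)$ by
 \[ u(\mu,z):=\Phi_\mu^{-1}\bigl(f_\mu^\ell(\Phi_\mu(w(\mu)+z))\bigr). \]
 By \eqref{eq:poincare},
 \begin{equation} \label{eq:u}
  \Phi_\mu\bigl(\mu^j u(\mu,z)\bigr)
  =\Phi_\mu\bigl(\mu^{j+\ell}(w(\mu)+z)\bigr) \qquad\text{for all } j\geq 0.
 \end{equation}
 The point $c_\mu$ is critical for $f_\mu^\ell$. For $\mu=\lambda$ it is a
 simple critical point, because $c_\lambda$ is not periodic. Hence
 \[ u(\mu,z)=v(\mu)+z^2\,b(\mu,z), \]
 where $v$ and $b$ are holomorphic, $v(\lambda)=0$ and $b(\lambda,0)\neq 0$.
 Now $\Phi_\mu(v(\mu))=f_\mu^\ell(c_\mu)$ is a polynomial in $\mu$, and it is
 not the zero polynomial, since $f_2$ fixes $c_2=-1$. So
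 $v(\mu)=\kappa(\mu-\lambda)^d(1+o(1))$ as $\mu\to\lambda$, for some
 $\kappa\neq 0$ and $d\geq 1$.

 \smallskip
 \emph{Choice of $\mu_k$.}
 Take $\eps_k$ with $\kappa\lambda^k\eps_k^d=1$, and substitute
 $\mu=\lambda+\eps_k t$. Since $\eps_k\to 0$ exponentially fast, we have
 $(\mu/\lambda)^k\to 1$. Therefore, locally uniformly for $t\in\C$,
 \begin{equation} \label{eq:tanlei}
  \mu^k v(\mu)\to t^d \qquad\text{and}\qquad
  f_\mu^{k+\ell}(c_\mu)=\Phi_\mu\bigl(\mu^k v(\mu)\bigr)\to\Phi_\lambda(t^d).
 \end{equation}
 The nonconstant function $\Phi_\lambda(t^d)$ vanishes at any $d$-th root $t_*$
 of $a$. By Hurwitz's theorem, for large $k$ the function
 $t\mapsto f_\mu^{k+\ell}(c_\mu)$ has a zero $t_k$, with $t_k\to t_*$. The
 parameters $\mu_k:=\lambda+\eps_k t_k$ then satisfy
 \[ \mu_k\in\Lambda, \qquad \mu_k\to\lambda, \qquad \mu_k^k\,v(\mu_k)\to a. \]

 \emph{Choice of $A_k$.}
 Take $\delta_k$ with $\mu_k^k\,\delta_k^2\,b(\lambda,0)=1$, so that
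 $\delta_k\to 0$. Then
 \[ \mu_k^k\,u(\mu_k,\delta_k z)
    =\mu_k^k\,v(\mu_k)+z^2\,\frac{b(\mu_k,\delta_k z)}{b(\lambda,0)}
    \to a+z^2 \]
 locally uniformly on $\C$. Put $A_k(z):=\mu_k^{k+\ell}(w(\mu_k)+\delta_k z)$.
 For each fixed $n\geq 0$, equation \eqref{eq:u} with $j=k-n$ gives
 \[ \Phi_{\mu_k}\bigl(\mu_k^{-n}A_k(z)\bigr)
    =\Phi_{\mu_k}\bigl(\mu_k^{k-n}u(\mu_k,\delta_k z)\bigr)
    \to\Phi_\lambda\bigl(\lambda^{-n}(a+z^2)\bigr) \]
 locally uniformly on $\C$, as required.
\end{proof}

For a generic parameter, such limits can be reached without moving the
parameter at all. This is the content of the following proof.

\begin{proof}[Proof of Theorem \ref{thm:foldable}]
 Let $\Z$ be the closure in $B\times\Eh$ of
 \[ \{(\mu,\Phih_\mu\circ A):\ \mu\in\Lambda,\ A\in\Aff\}, \]
 and let $\Z_\lambda:=\{\psih:(\lambda,\psih)\in\Z\}$. Each $\Z_\lambda$ is
 closed and invariant under precomposition by $\Aff$. Since $\Lambda$ is dense
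 in $B$, we have $\X_\lambda\subset\Z_\lambda$ for all $\lambda\in B$. It
 suffices to show that every $\Z_\lambda$ is closed under folding, and that
 $\Z_\lambda\subset\X_\lambda$ for generic $\lambda$.

 Suppose that $\psih\in\Z_\lambda$ and $\psi_0(a)=0$. Write
 $(\lambda,\psih)=\lim(\lambda_j,\Phih_{\lambda_j}\circ A_j)$ with
 $\lambda_j\in\Lambda$ and $A_j\in\Aff$. By Hurwitz's theorem, there are
 $a_j\to a$ such that $A_j(a_j)$ is a zero of $\Phi_{\lambda_j}$ for large $j$.
 The map $A_j\circ S_{a_j}$ equals $S_{A_j(a_j)}$ precomposed with a linear
 map. So Lemma~\ref{lem:perturb} shows that
 $\Phih_{\lambda_j}\circ A_j\circ S_{a_j}\in\Z_{\lambda_j}$. As $\Z$ is closed,
 we conclude that $\psih\circ S_a\in\Z_\lambda$.

 Now let $(O_i)$ be a countable base for $\Eh$. The sets
 \[ G_i:=\{\mu\in B:\ \Phih_\mu\circ A\in O_i\text{ for some }A\in\Aff\} \]
 are open in $B$, so their boundaries in $B$ are closed and nowhere dense.
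 Since $B$ is locally compact, Baire's theorem shows that the parameters
 $\lambda$ lying on none of these boundaries form a dense $G_\delta$ subset of
 $B$. Take such a $\lambda$, and let $\psih\in\Z_\lambda$. If $\psih\in O_i$,
 then $\lambda\in\overline{G_i}$ by the definition of $\Z$, and hence
 $\lambda\in G_i$. Thus every neighborhood of $\psih$ contains some
 $\Phih_\lambda\circ A$; that is, $\psih\in\X_\lambda$.
\end{proof}

\begin{remark}
 By \eqref{eq:tanlei}, the functions $\mu\mapsto f_\mu^n(c_\mu)$ are not normal
 near any point of $\Lambda$. Outside $B$ they omit the values $0$ and $-\mu$,
 and are normal by Montel's theorem. So $B$ is the bifurcation locus. The map
 $f_\lambda$ is affinely conjugate to $z^2+c$ with $c=\lambda/2-\lambda^2/4$,
 and $\lambda\mapsto c$ is a local homeomorphism from $B$ onto
 $\partial M\setminus\{1/4\}$, where $M$ is the Mandelbrot set. Hence a generic
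 $c\in\partial M$ comes from a foldable $\lambda$.
\end{remark}

\section{Divergence in the Lamination} \label{sec:divergence}

For $a\neq 0$, let
\[ q_a(z):=z-\frac{z^2}{4a}=a-\frac{(z-2a)^2}{4a}. \]
This is $S_a$ precomposed with an affine map, chosen so that $q_a(0)=0$ and
$q_a'(0)=1$. Its only finite critical value is $a$. The next lemma, which
involves no dynamics, shows that repeated folding can stay close to the
identity on one disk while blowing up on a larger one.

\begin{lem}[Repeated folding] \label{lem:iterated}
 Let $\rho>0$, and let $\alpha\neq\beta$ be points of $\C\setminus D_\rho$.
 Then there are $r>0$ and polynomials
 \[ P_0(z)=z, \qquad P_{k+1}=P_k\circ q_{a_k} \quad\text{with}\quad
    P_k(a_k)\in\{\alpha,\beta\}, \]
 such that, for all $k\geq 0$,
 \begin{enumerate}
  \item $|P_k(z)-z|\leq 32|z|^2/\rho$ for $|z|\leq\rho/8$; \label{item:near}
  \item $P_k(D_r)\supset D_{2^k r}$. \label{item:far}
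 \end{enumerate}
\end{lem}
\begin{proof}
 Let $R=R(\alpha,\beta)$ be the constant from Landau's theorem. Inductively,
 $P_k(0)=0$ and $P_k'(0)=1$. So we can choose $a_k$ with $0<|a_k|<R$ and
 $P_k(a_k)\in\{\alpha,\beta\}$, and this defines $P_{k+1}$.

 The critical values of $P_{k+1}$ are those of $P_k$, together with $P_k(a_k)$.
 Hence no $P_k$ has a finite critical value other than $\alpha$ or $\beta$, and
 the branch of $P_k^{-1}$ fixing $0$ is defined and univalent on $D_\rho$. By
 Koebe's theorem its image contains $D_{\rho/4}$, so $|P_k|<\rho$ on
 $D_{\rho/4}$. For $|z|\leq\rho/8$, Cauchy's estimates now give
 \[ |P_k(z)-z|\leq\rho\sum_{j\geq 2}(4|z|/\rho)^j\leq 32|z|^2/\rho. \]

 Set $r:=8R$, and let $s\geq r$ and $|y|<2s$. The two solutions of
 $q_{a_k}(z)=y$ have product $4a_k y$, and $|4a_k y|<8Rs\leq s^2$. So one of
 them lies in $D_s$. Thus $q_{a_k}(D_s)\supset D_{2s}$ for all $s\geq r$ and
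 all $k$. Since $P_k=q_{a_0}\circ\dots\circ q_{a_{k-1}}$, this proves
 (\ref{item:far}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:folding}]
 Let $\lambda$ be foldable, and write $\Phi=\Phi_\lambda$ and
 $\Phih=\Phih_\lambda$. Suppose that $[\Phih]$ has a compact neighborhood $N$
 in $\A_{f_\lambda}$. The map \eqref{eq:projection} is continuous, so the
 identity has a neighborhood $V$ in $\E$ such that
 \[ g\in V \ \text{ and }\ \Phih\circ g\in\X_\lambda
    \quad\Longrightarrow\quad [\Phih\circ g]\in N. \]
 Choose $\rho$ so large that every polynomial satisfying estimate
 (\ref{item:near}) belongs to $V$. By Lemma~\ref{lem:values}, $\Phi$ has two
 distinct zeros $\alpha,\beta$ outside $D_\rho$. Let $r$, $P_k$ and $a_k$ be
 given by Lemma~\ref{lem:iterated}. Each $a_k$ is a zero of $\Phi\circ P_k$, so
 foldability shows by induction that $\Phih\circ P_k\in\X_\lambda$. Hence
 $[\Phih\circ P_k]\in N$ for all $k$.

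 In particular, the first entries $[\Phi\circ P_k]$ lie in a compact subset of
 $\Ua$, and have a cluster point $[\psi]$. The projection $\U\to\Ua$ is open,
 being the quotient by a group action, and $\U$ is metrizable. So, along a
 subsequence, there are $t_k\neq 0$ such that
 \[ \Phi(P_k(t_k z))\to\psi(z) \quad\text{in }\U. \]
 The value $\psi(0)=\Phi(0)$ is finite, and comparing derivatives at $0$ shows
 that $t_k\to t:=\psi'(0)/\Phi'(0)$. If $t=0$, then $P_k(t_k z)\to 0$ by
 (\ref{item:near}), and $\psi$ is constant, which is impossible.

 Thus $t\neq 0$, and $\Phi\circ P_k$ converges along the subsequence to the
 nonconstant function $\psi(z/t)$. By Hurwitz's theorem, the number of zeros of
 $\Phi\circ P_k$ in $D_r$ stays bounded along this subsequence. But by
 (\ref{item:far}), it is at least the number of distinct zeros of $\Phi$ in
 $D_{2^k r}$, which tends to infinity. This contradiction proves
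 Theorem~\ref{thm:folding}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
 The same proof applies to $\Phih(x+z)$ in place of $\Phih(z)$ whenever
 $\Phi'(x)\neq 0$. The points without a compact neighborhood form a closed set,
 so local compactness fails throughout the closure of this leaf. By the
 minimality of the lamination (\cite[Proposition 7.6]{LM}, as corrected in
 \cite[\S 4]{KLR}), it therefore fails at every point that is not on an
 isolated leaf, just as in the examples of \cite{KLR}.
\end{remark}

\end{document}
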